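\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{term}[thm]{Terminology}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{\textrm{\textsc{CAT}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title[Large links and curvature]{How large the links must be for\\ a simplicial complex to be CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Januszkiewicz and \'Swi\k{a}tkowski proved that a $k$-systolic complex of dimension $n$, built from regular Euclidean simplices, is $\cat(0)$ once $k$ exceeds a linear function of $n$. They left the true threshold open. We determine it to within one in every dimension. It is $\pi\sqrt n+O(1)$, and it is exactly $7$ in dimension $3$ and $8$ in dimension $4$. The same hypotheses yield $\cat(-1)$ metrics. The proof converts a short geodesic in a link into a short edge loop, which is then removed one ear at a time.
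\end{abstract}

\maketitle

\section{Introduction}

We find the largeness condition on links under which a simplicial complex made of regular simplices is non-positively curved. The conditions in question are the following.

\begin{defn}[Systolic complexes]
Let $k\geq 6$. A simplicial complex is \emph{$k$-large} if it is flag and every induced cycle of length at least $4$ has length at least $k$. It is \emph{$k$-systolic} if it is connected and simply connected and all its vertex links are $k$-large. In the \emph{standard metric}, every simplex is a regular Euclidean simplex with unit edges. Let $k(n)$ be the least $k\ge 6$ such that every $k$-systolic complex of dimension at most $n$ is $\cat(0)$ in the standard metric.
\end{defn}

Clearly $k(2)=6$. Januszkiewicz and \'Swi\k{a}tkowski \cite[\S\S14--16]{JS} showed that $k(n)$ is finite and unbounded, and that any
\[
k\geq \tfrac{7\pi\sqrt2}{2}\,n+2
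\]
suffices. They point out that this is not optimal. For $n=3$ it requires $k\geq49$, and they indicate that more care with their method gives $k\geq 11$. We know of no later improvement. Put
\[
\theta_n=\arccos\frac{n}{n+2}=2\arctan\frac1{\sqrt{n+1}},
\]
so that $\pi\sqrt{n+1}\leq 2\pi/\theta_n\leq\pi\sqrt{n+2}$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $n\geq3$, and suppose that $k\geq 2\pi/\theta_n+\frac12$, or that $n=3$ and $k\geq7$. Then every $k$-systolic complex of dimension at most $n$ is $\cat(0)$ in the standard metric, and is $\cat(-1)$ when its simplices are made small, regular and hyperbolic. Moreover $k(3)=7$, $k(4)=8$, and for every $n\geq 3$
\[
\lceil 2\pi/\theta_{m}\rceil\leq k(n)\leq\lceil 2\pi/\theta_{m}\rceil+1,
\qquad m=2\lfloor n/2\rfloor .
\]
In particular $k(n)=\pi\sqrt n+O(1)$.
\end{thm}

For example, a group acting properly and cocompactly on a $7$-systolic $3$-complex is a $\cat(-1)$ group. Such groups were known to be word-hyperbolic \cite{JS}, but hyperbolicity alone does not provide even a $\cat(0)$ action \cite{OAI}.

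The plan comes from the proof of Thurston's conjecture on $5/6^*$-triangulations by Elder, McCammond and Meier \cite{EMM}. They show that the gallery of a short geodesic in a vertex link determines a short combinatorial loop, and that the combinatorial hypothesis leaves no room for that loop. Their bound on galleries comes from a computer search. Here it comes from two inequalities that hold in all dimensions. The exact value in dimension $3$ also uses their lemmas on shrinking geodesics, which rest on work of Bowditch \cite{Bo}. Geodesics are compared with edge cycles in \cite{JS} as well, and our examples are of the kind used there to show that $k(n)$ is unbounded.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:ears} contains two combinatorial lemmas on $k$-large complexes. Section~\ref{sec:lives} estimates how long a vertex remains in the gallery of a path. Section~\ref{sec:stars} shows that a closed geodesic cannot be covered by a short loop of stars. Section~\ref{sec:examples} gives the examples, and Section~\ref{sec:main} combines these results.

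\section{Ears and doubles}\label{sec:ears}

Throughout the paper $k\geq6$. We write $\St(v)$ for the closed star of a vertex and $\Lk(v)$ for its link. In a flag complex both are full subcomplexes. Full subcomplexes of $k$-large complexes are $k$-large.

\begin{defn}[Loops and ears]
A \emph{loop of length $r$} is a cyclic sequence of vertices $v_1,\dots,v_r$ in which consecutive terms are equal or adjacent. The term $v_i$ is an \emph{ear} if $v_{i-1}$ and $v_{i+1}$ are equal or adjacent.
\end{defn}

\begin{lem}[Ears exist]\label{lem:ears}
In a $k$-large complex, a loop of length $r$ with $2\leq r<k$ and with consecutive terms distinct has an ear.
\end{lem}

\begin{proof}
This is clear if $r\leq3$. If $r\geq4$ the loop is not an induced cycle, so two terms $v_i$ and $v_{i+d}$, with $2\leq d\leq r/2$, are equal or adjacent. Choose $d$ minimal and suppose $d\geq3$. If $v_i=v_{i+d}$, then $v_i$ is adjacent to $v_{i+d-1}$, contrary to minimality. Otherwise $v_i,\dots,v_{i+d}$ is an induced cycle of length $d+1$, and $4\leq d+1<k$. Hence $d=2$.
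\end{proof}

\begin{defn}[Doubles]
If $\sigma$ is a vertex or an edge of $K$, let $N(\sigma)$ be the union of the stars in $K$ of the vertices of $\sigma$. The \emph{double} $D(K,\sigma)$ consists of two copies of $K$ identified along $N(\sigma)$.
\end{defn}

\begin{lem}[Doubles are large]\label{lem:double}
If $K$ is $k$-large, then $N(\sigma)$ is full in $K$ and $D(K,\sigma)$ is $k$-large.
\end{lem}

\begin{proof}
Write $N=N(\sigma)$. Stars are full, so for the first claim let $\sigma=\{u,v\}$. Suppose a simplex has all its vertices in $N$ but lies in neither star. Then it has vertices $x\notin\St(v)$ and $y\notin\St(u)$, and $x,u,v,y$ is an induced $4$-cycle. So $N$ is full.

It follows that the double is simplicial and that each copy of $K$ is full in it. Every clique lies in one copy, so the double is flag.

Let $C$ be an induced cycle of length at least $4$. If $C$ lies in one copy, its length is at least $k$. Otherwise each copy contains a subpath $x_0,\dots,x_j$ of $C$, with $j\geq2$, that has its ends in $N$ and its other vertices outside $N$. The ends are distinct and non-adjacent, because the rest of $C$ visits the other copy. They are not in $\sigma$, because they have neighbors outside $N$.

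Join $x_0$ to $x_j$ by a shortest path whose interior vertices lie in $\sigma$. It has length $2$ or $3$. None of $x_1,\dots,x_{j-1}$ is adjacent to a vertex of $\sigma$, so we obtain an induced cycle in $K$. Thus $j\geq k-3$, and $C$ has length at least $2(k-3)\geq k$.
\end{proof}

\section{Lives}\label{sec:lives}

In this section $L$ is any simplicial complex whose simplices have at most $n$ vertices. See \cite{BH} for background on metric complexes.

\begin{defn}[The metric]
Fix $s>0$. Give the finitely supported real functions on the vertices of $L$ the Euclidean norm
\[
|x|^2=\Big(\sum_v x_v\Big)^2+s\sum_v x_v^2 .
\]
Let $L_s$ be the set of unit vectors with non-negative coordinates whose support is a simplex of $L$, with its length metric. Its cells are regular spherical simplices of edge length $\arccos\frac1{1+s}<\frac\pi2$. Put
\[
\theta(n,s)=\arccos\frac{n}{n+2s}=2\arctan\sqrt{\frac{s}{n+s}} .
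\]
This is a decreasing function of $n/s$, and $\theta(n,1)=\theta_n$.
\end{defn}

\begin{rem}[Links]\label{rem:links}
By the laws of cosines, the metric link of a vertex $v$ is
\begin{itemize}
\item $\Lk(v)_{s+1}$ in $L_s$;
\item $\Lk(v)_1$ in the standard metric;
\item $\Lk(v)_{1/\cosh\epsilon}$ when the simplices are regular and hyperbolic with edge length $\epsilon$.
\end{itemize}
\end{rem}

\begin{term}[Paths and lives]
A \emph{path} has unit speed, and each compact part of it consists of finitely many great circle arcs, each inside a simplex. Closed paths are regarded as periodic maps from $\R$. A \emph{closed geodesic} is a closed local geodesic, and local geodesics are paths in this sense.

Write $x_v(t)$ for the coordinates of a path $\gamma$. The vertex $v$ is \emph{alive} at time $t$ if $x_v(t)>0$. A \emph{life} of $v$ is a component of the open set of such times. The vertices alive at a given time span a simplex, and these simplices form the gallery of $\gamma$.
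\end{term}

\begin{lem}[Survival]\label{lem:survive}
Let $\gamma\colon\R\to L_s$ be a path and let $\theta=\theta(n,s)$. For every $t_0$, some vertex is alive throughout $[t_0,t_0+\theta)$.
\end{lem}

\begin{proof}
Let $a_v=x_v(t_0)$ and $S=\sum a_v$, so that $S^2+s\sum a_v^2=1$. Call $v$ \emph{old} at time $t\geq t_0$ if it is alive throughout $[t_0,t]$, and define
\[
f(t)=\sum_{v\text{ old at }t}(2S+sa_v)\,x_v(t).
\]
A vertex stops being old only when its coordinate vanishes, so $f$ is continuous. Also $f(t_0)=2S^2+s\sum a_v^2=1+S^2$.

Consider an open interval on which $\gamma$ is a great circle arc with constant support $\sigma$. On it $f=\varphi\circ\gamma$, where $\varphi(y)=\sum_{v\in\sigma}\varphi_vy_v$, and $\varphi_v$ is $2S+sa_v$ if $v$ is old and $0$ otherwise. Write
\[
\varphi(y)=S\sum_{v\in\sigma} y_v+\sum_{v\in\sigma}(\varphi_v-S)y_v .
\]
Each $(\varphi_v-S)^2$ is at most $(S+sa_v)^2$, and $\sigma$ has at most $n$ vertices. By the Cauchy--Schwarz inequality,
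\[
\|\varphi\|^2\leq S^2+\frac1s\Big(nS^2+2sS^2+s^2\sum a_v^2\Big)
=\frac{(n+2s)S^2+s}{s}=:R^2 .
\]
The vectors $\gamma$ and $\gamma'$ are orthonormal, so $f^2+f'^2\leq R^2$. The constant $R$ does not depend on the interval. Therefore $\arcsin(f/R)$ is $1$-Lipschitz on $[t_0,\infty)$.

Put $z=1+S^2$. The inequality of arithmetic and geometric means gives
\[
sR^2=(n+2s)z-(n+s)\leq\frac{(n+2s)^2z^2}{4(n+s)},
\]
and hence
\[
\frac{f(t_0)^2}{R^2}\geq\frac{4s(n+s)}{(n+2s)^2}=\sin^2\theta .
\]
Thus $f>0$ on $[t_0,t_0+\theta)$. The sets of old vertices are finite, non-empty and decreasing on this interval, so they have a common element.
\end{proof}

Lemma~\ref{lem:survive} bounds the part of a life that follows a prescribed time. The next lemma finds one life that is substantially longer.

\begin{lem}[Long lives]\label{lem:long}
Let $\gamma$ be a closed path in $L_s$ on which no vertex is always alive. Then some life has length greater than $\frac\pi2\theta(n,s)$.
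\end{lem}

\begin{proof}
Let $\ell$ be the length of $\gamma$, and let $\Lambda$ be the length of its longest life. Since $|\gamma'|=1$, we have $\sum x_v'^2\leq1/s$. Since $|\gamma|=1$ and $(\sum x_v)^2\leq n\sum x_v^2$, we have $\sum x_v^2\geq 1/(n+s)$. The function $x_v$ vanishes at both ends of each life of $v$. Applying Wirtinger's inequality to each life and summing over one period gives
\[
\frac{\ell}{s}\geq\int_0^\ell\sum x_v'^2\geq\frac{\pi^2}{\Lambda^2}\int_0^\ell\sum x_v^2\geq\frac{\pi^2}{\Lambda^2}\cdot\frac{\ell}{n+s}.
\]
Hence $\Lambda\geq\pi\sqrt{s/(n+s)}=\pi\tan(\theta/2)>\pi\theta/2$, where $\theta=\theta(n,s)$.
\end{proof}

\section{Stars}\label{sec:stars}

Throughout this section $L$ is $k$-large and its simplices have at most $n$ vertices. We also make the following assumption, which will later be supplied by induction.

\begin{quote}
$(\ast)$ \ For every $k$-large complex $K$ whose simplices have at most $n-1$ vertices, $K_{s+1}$ is $\cat(1)$.
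\end{quote}

We begin with geodesics that stay in one star. Convexity is obtained by the familiar device of reflecting in a double.

\begin{lem}[Geodesics in stars]\label{lem:star}
Let $v$ be a vertex of $L$, let $K=\Lk(v)$, and let $\gamma$ be a local geodesic of $L_s$ contained in $\St(v)$.
\begin{enumerate}
\item $\gamma$ is not a closed geodesic.
\item Let $\sigma$ be a vertex or edge of $K$, and let $N=N(\sigma)\subset K$. If $\gamma$ is an arc with both ends in the cone $v*N$, then $\gamma\subset v*N$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1:} Some interior point of $\gamma$ lies in $K$, say in the open simplex $\rho$.

The space of directions of $\St(v)$ at that point is a spherical join. One factor is the sphere of directions tangent to $\rho$, which is empty if $\rho$ is a vertex. The other factor is the link $C$ of $\rho$ in $\St(v)$. The complex $C$ is a simplicial cone with apex $v$, and its edges are shorter than $\pi/2$. So $C$ has diameter less than $\pi$. By the distance formula for joins, two directions can be at distance at least $\pi$ only if both are tangent to $\rho$. The incoming and outgoing directions of a local geodesic are at distance at least $\pi$, so $\gamma$ stays in $\rho$ near this point.

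The set of interior times at which $\gamma$ lies in $K$ is closed. We have just shown that it is a disjoint union of open sets, one for each open simplex of $K$. By connectedness, the interior of $\gamma$ lies in one open simplex of $K$. Thus $\gamma$ is not closed. In (2), the ends of $\gamma$ lie in $N$, which is full by Lemma~\ref{lem:double}. So $\gamma\subset N$.

\textbf{Case 2:} The interior of $\gamma$ lies in the open star of $v$.

Polar coordinates at $v$ identify the open star, locally isometrically, with an open subset of the spherical cone over $K_{s+1}$. Every point of $\St(v)$ has radial coordinate less than $\pi/2$. We use the standard description of geodesics in cones \cite[Chapter~I.5]{BH}.

If $\gamma$ meets $v$ or is radial, it consists of at most two radial segments, and both claims follow. Otherwise its radial projection $\bar\gamma$ to $K_{s+1}$ is a reparametrized local geodesic. Unrolling the sector swept out by $\gamma$ turns $\gamma$ into a great circle arc in the open hemisphere centered at $v$. Hence $\gamma$ and $\bar\gamma$ both have length less than $\pi$. This proves (1), since a closed geodesic can be traversed repeatedly.

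In (2), the ends of $\bar\gamma$ lie in $N$. If $\bar\gamma$ leaves $N$, take a subarc that meets $N$ only at its ends. This subarc and its mirror image are distinct local geodesics in $D(K,\sigma)_{s+1}$. They have the same ends and length less than $\pi$. That is impossible, because the double is $\cat(1)$ by Lemma~\ref{lem:double} and $(\ast)$. So $\bar\gamma\subset N$, and $\gamma\subset v*N$.
\end{proof}

\begin{defn}[Star covers]
A \emph{star cover of length $r$} of a closed path $\gamma$ is a loop $v_1,\dots,v_r$ together with a cyclic decomposition of $\gamma$ into closed, possibly degenerate, arcs $\gamma_1,\dots,\gamma_r$ with $\gamma_i\subset\St(v_i)$.
\end{defn}

\begin{lem}[Removing ears]\label{lem:remove}
Every star cover of a closed geodesic in $L_s$ has length at least $k$.
\end{lem}

\begin{proof}
Take a star cover of minimal length $r$, and suppose that $r<k$. By Lemma~\ref{lem:star}(1) we have $r\geq2$. Consecutive vertices are distinct, since otherwise two arcs could be merged. By Lemma~\ref{lem:ears} there is an ear $v=v_i$. Put $u=v_{i-1}$, $w=v_{i+1}$ and $K=\Lk(v)$. Then $\sigma=\{u,w\}$ is a vertex or an edge of $K$. Since $L$ is flag,
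\[
\St(v)\cap\St(u)=v*N(u),\qquad \St(v)\cap\St(w)=v*N(w),
\]
where $N(u)$ and $N(w)$ are formed in $K$. The arc $\gamma_i$ begins in the first of these sets and ends in the second. Their union is $v*N(\sigma)$, so it contains $\gamma_i$ by Lemma~\ref{lem:star}(2).

Now apply Lemma~\ref{lem:star}(2) to subarcs of $\gamma_i$, with $u$ or $w$ in place of $\sigma$. The times at which $\gamma_i$ lies in $\St(u)$ form a closed initial interval. The times at which it lies in $\St(w)$ form a closed final interval. These two intervals cover the domain of $\gamma_i$. We may therefore cut $\gamma_i$ in two, add the pieces to $\gamma_{i-1}$ and $\gamma_{i+1}$, and delete $v_i$. The result is a shorter star cover, which is a contradiction.
\end{proof}

Comparing this with Lemma~\ref{lem:survive} gives the estimate we need.

\begin{cor}[Geodesics are long]\label{cor:length}
Let $\gamma$ be a closed geodesic in $L_s$ of length $\ell$, and let $\theta=\theta(n,s)$. If $\gamma$ has a life of length $\Lambda$, then
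\[
\ell\geq\Lambda+(k-2)\theta .
\]
Consequently $\ell>(k-2+\frac\pi2)\theta$. If $\gamma$ passes through a vertex, then $\ell\geq k\theta$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:star}(1), no vertex is always alive, so every life has length at most $\ell$. Let $(a,b)$ be a life of a vertex $v_1$ with $b-a=\Lambda$. Put $t_j=b+(j-1)\theta$ for $j\geq1$. By Lemma~\ref{lem:survive} there is a vertex $v_{j+1}$ that is alive throughout $[t_j,t_{j+1})$. Both $v_j$ and $v_{j+1}$ are alive just before $t_j$, so they are equal or adjacent.

Let $r$ be the least index with $t_r>a+\ell$. Then $r\geq2$. Both $v_r$ and $v_1$ are alive just after $a+\ell$, so $v_1,\dots,v_r$ is a loop. Cutting $\gamma|_{[a,a+\ell]}$ at the times $t_1,\dots,t_{r-1}$ gives a star cover of length $r$. By Lemma~\ref{lem:remove}, $r\geq k$. Hence $t_{k-1}\leq a+\ell$, which is the first assertion.

The second assertion follows from Lemma~\ref{lem:long}. For the third, suppose that $\gamma(t)$ is a vertex $v$. Then $v$ is the only vertex alive at time $t$. Applying Lemma~\ref{lem:survive} in both directions shows that $v$ has a life of length at least $2\theta$.
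\end{proof}

\section{Examples}\label{sec:examples}

\begin{defn}[Block cycles]
Let $B_1,\dots,B_k$ be disjoint non-empty finite sets, indexed cyclically. The associated \emph{block cycle} is the complex whose maximal simplices are the sets $B_i\cup B_{i+1}$.
\end{defn}

\begin{lem}[Lower bounds]\label{lem:lower}
We have $k(3)\geq7$, and $k(n)\geq\lceil2\pi/\theta_n\rceil$ for every even $n\geq4$.
\end{lem}

\begin{proof}
A block cycle $L$ with $k$ blocks is flag. Two vertices in one block have the same star, so an induced cycle of length at least $4$ meets each block at most once. Such a cycle must pass through all $k$ blocks. Thus $L$ is $k$-large, and the simplicial cone $X$ over $L$ is $k$-systolic. In the standard metric, the link of its apex is $L_1$.

Let $\gamma$ be the closed path in $L_1$ that joins the barycenters of the blocks in order. Collapsing the blocks maps $\gamma$ with degree one to a circle, so $\gamma$ is not null-homotopic. In a $\cat(1)$ space, every closed path of length less than $2\pi$ is null-homotopic. So $X$ is not $\cat(0)$ if $\gamma$ is shorter than $2\pi$.

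The barycenters of adjacent blocks of sizes $p$ and $q$ are joined by an arc of length
\[
\arccos\sqrt{\frac{pq}{(p+1)(q+1)}} .
\]
For even $n$, take $k=\lceil2\pi/\theta_n\rceil-1$ blocks of size $n/2$. Then $X$ has dimension $n$, and $\gamma$ has length $k\theta_n<2\pi$. For $n=3$, take six blocks of sizes $1,2,1,2,1,2$. Then $\gamma$ has length $6\arccos(1/\sqrt3)<2\pi$.
\end{proof}

\section{Main result}\label{sec:main}

We use the following criteria \cite[Theorem~II.5.4]{BH}, for complexes with finitely many shapes. A piecewise spherical complex is $\cat(1)$ if and only if its vertex links are $\cat(1)$ and it has no closed geodesic of length less than $2\pi$. A simply connected piecewise Euclidean complex is $\cat(0)$ if and only if its vertex links are $\cat(1)$. The same holds for piecewise hyperbolic complexes with $\cat(-1)$ in place of $\cat(0)$.

\begin{lem}[Links in all dimensions]\label{lem:links}
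Suppose that $(k-2+\frac\pi2)\,\theta(n,s)\geq2\pi$. If $L$ is $k$-large and its simplices have at most $n$ vertices, then $L_s$ is $\cat(1)$.
\end{lem}

\begin{proof}
We induct on $n$, for all $s$ at once. If $n=1$, then $L$ is discrete. If $n\geq2$, then $\theta(n-1,s+1)>\theta(n,s)$, so the induction hypothesis gives $(\ast)$. In particular the vertex links of $L_s$ are $\cat(1)$. By Corollary~\ref{cor:length}, every closed geodesic is longer than $2\pi$.
\end{proof}

For $n=3$ and $s=1$, this lemma requires $k\geq8$. To reach $k=7$ we discard the geodesics that can be shrunk. A closed geodesic is \emph{shrinkable} if it can be homotoped to a strictly shorter loop through loops of non-increasing length. We use two published results about a finite, $2$-dimensional, locally $\cat(1)$, piecewise spherical complex.
\begin{itemize}
\item If it is not $\cat(1)$, it contains an unshrinkable closed geodesic of length less than $2\pi$ (\cite{Bo}; see \cite[Corollary~4.6]{EMM}).
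\item A closed geodesic that misses the vertices determines a disc, annular or M\"obius gallery. In the annular case it is shrinkable. In the M\"obius case it is shrinkable if its length is at least $\pi$ \cite[\S4, Lemmas~4.7 and~4.8]{EMM}.
\end{itemize}
A disc gallery circles a single vertex, so its geodesic lies in one star.

\begin{lem}[Links of dimension two]\label{lem:two}
Suppose that $7\,\theta(3,s)\geq2\pi$. If $L$ is $7$-large and has dimension at most $2$, then $L_s$ is $\cat(1)$.
\end{lem}

\begin{proof}
Put $\theta=\theta(3,s)$. The hypothesis forces $s>0.9$. Hence $\theta(2,s+1)>\pi/3$, and Lemma~\ref{lem:links} gives $(\ast)$ for $n=3$ and $k=7$. So $L_s$ is locally $\cat(1)$.

Suppose it has a closed geodesic of length less than $2\pi$. This geodesic lies in a finite full subcomplex, which is again $7$-large, and it is still a closed geodesic there. We may therefore assume that $L$ is finite. Then $L_s$ contains an unshrinkable closed geodesic $\gamma$ of length less than $2\pi$.

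By Lemma~\ref{lem:star}(1), the gallery of $\gamma$ is not a disc. By Corollary~\ref{cor:length}, the length of $\gamma$ exceeds $(5+\frac\pi2)\theta>\pi$, so the gallery is neither annular nor M\"obius. Hence $\gamma$ passes through a vertex. But then Corollary~\ref{cor:length} shows that its length is at least $7\theta\geq2\pi$, a contradiction.
\end{proof}

\begin{mainthm}[Main Theorem]
Let $n\geq3$, and suppose that $k\geq 2\pi/\theta_n+\frac12$, or that $n=3$ and $k\geq7$. Then every $k$-systolic complex of dimension at most $n$ is $\cat(0)$ in the standard metric, and is $\cat(-1)$ when its simplices are made small, regular and hyperbolic. Moreover $k(3)=7$, $k(4)=8$, and for every $n\geq 3$
\[
\lceil 2\pi/\theta_{m}\rceil\leq k(n)\leq\lceil 2\pi/\theta_{m}\rceil+1,
\qquad m=2\lfloor n/2\rfloor .
\]
In particular $k(n)=\pi\sqrt n+O(1)$.
\end{mainthm}

\begin{proof}
The vertex links of such a complex are $k$-large, and their simplices have at most $n$ vertices. If $k\geq2\pi/\theta_n+\frac12$, then $(k-2+\frac\pi2)\theta_n>2\pi$, because $\pi>3$. If $n=3$, then $7\theta_3=7\arccos\frac35>2\pi$.

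These inequalities are strict, so the hypothesis of Lemma~\ref{lem:links} or Lemma~\ref{lem:two} holds for all $s$ near $1$. By Remark~\ref{rem:links}, the vertex links are $\cat(1)$ in the standard metric. They are also $\cat(1)$ in the regular hyperbolic metric of edge length $\epsilon$, for all small $\epsilon$. This proves the first assertion.

Write $z_n=2\pi/\theta_n$. To two decimal places,
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\\hline
z_n&6&6.78&7.47&8.11&8.69&9.24&9.76&10.26
\end{array}
\]
We have shown that $k(3)\leq7$ and that $k(n)\leq\lceil z_n+\frac12\rceil$. Together with Lemma~\ref{lem:lower}, this gives $k(3)=7$ and $k(4)=8$. It also gives the displayed bounds for $n=3$ and for every even $n$.

For odd $n\geq5$ we have $k(n)\geq k(n-1)\geq\lceil z_{n-1}\rceil$, so it remains to check that $\lceil z_n+\frac12\rceil\leq\lceil z_{n-1}\rceil+1$. The table does this for $n=5,7,9$. In general $z_n=\pi g(\sqrt{n+1})$, where $g(u)=1/\arctan(1/u)$. Since $\arctan(1/u)\geq(1+u^2)^{-1/2}$, we have $g'\leq1$. Thus for $n\geq11$
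\[
z_n-z_{n-1}\leq\pi\big(\sqrt{n+1}-\sqrt n\big)<\tfrac12 .
\]
Finally, $\pi\sqrt{n+1}\leq z_n\leq\pi\sqrt{n+2}$ gives the asymptotic formula.
\end{proof}

\begin{rem}[What remains open]
The bounds coincide whenever $n$ is even and the fractional part of $2\pi/\theta_n$ lies in $(0,\frac12]$. For general $n$ we have not decided between the two consecutive values. The examples of Section~\ref{sec:examples} concern the standard metric only. They leave open whether a single $k$ makes every $k$-systolic \emph{group} act geometrically on some other $\cat(0)$ space.
\end{rem}

\end{document}
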